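\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The critical H\'enon equation without symmetry]{Infinitely many positive solutions of the critical H\'enon equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=|x-x_0|^\alpha u^{(N+2)/(N-2)}$ in an arbitrary smooth bounded domain $\Omega\subset\R^N$, $N\ge3$. For every $\alpha>0$ and every $x_0\in\Omega$ outside a closed null set, we prove that it has infinitely many positive solutions. Any finite number of solutions persists for slightly supercritical exponents and small constant boundary data. The results hold for every nonnegative coefficient that has a nondegenerate local minimum along the boundary at which its outer normal derivative is positive. The proof combines a linking argument with an energy quantization estimate for solutions with an unbounded number of bubbles.
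\end{abstract}

\maketitle

\section{Introduction}

We study the H\'enon problem
\begin{equation}\label{henon}
-\Delta u=|x-x_0|^\alpha u^q\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=a\ \text{ on }\partial\Omega,
\end{equation}
in domains with no symmetry. Here $\Omega\subset\R^N$ is a smooth bounded domain with outer unit normal $\nn$, and $N\ge3$, $\alpha>0$, $a\ge0$. The exponent $q$ is equal or close to
\[
p:=2^*-1=\frac{N+2}{N-2}.
\]
For $a>0$, the substitution $u=a(1+w)$, $\lambda=a^{q-1}$ gives $-\Delta w=\lambda|x-x_0|^\alpha(1+w)^q$, the model problem of Iturriaga, Moreira dos Santos and Ubilla \cite{IMU}.

Earlier work on \eqref{henon} with $q\ge p$ falls into two groups. In the first, $\Omega$ is a ball centered at $x_0$. For $a=0$, Ni \cite{Ni} found a radial solution whenever $1<q<p_\alpha:=\frac{N+2+2\alpha}{N-2}$. Nonradial solutions for large $\alpha$ were found by Badiale and Serra \cite{BS} and Serra \cite{Se}. For small $a>0$, the paper \cite{IMU} gives two radial solutions and, for large $\alpha$ and suitable $q$, finitely many others, one for each of several symmetry classes. For $q=p$ and $a=0$, Wei and Yan \cite{WY} ($N\ge4$) and Hao, Chen and Zhang \cite{HCZ} ($N=3$) built infinitely many solutions by placing bubbles at the vertices of regular polygons; see \cite{LP} for $q$ slightly above $p$. All these results depend on a group of symmetries.

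The second group concerns other domains containing $x_0$, with $a=0$. A solution exists if $q=p$ and $\alpha$ is small \cite{Hi}, if $q$ is slightly below $p_\alpha$ and $\alpha$ is not an even integer \cite{GG1,GGN}, or if $\Omega$ is close to the ball and $q<p_\alpha$ is nonresonant \cite{Co}. Gladiali and Grossi \cite{GG2} recently covered all $q<p_\alpha$ for a class of $\mathcal O(N-1)\times\mathcal O(1)$-invariant domains. Solutions with several bubbles in general domains are known for $q$ slightly below $p$ \cite{HLLX}. For general $\Omega$ and $\alpha$, as far as we know, even the existence of one solution at $q=p$ was open.

We show that neither existence nor infinite multiplicity requires symmetry.

\begin{theorem}[\textbf{the H\'enon equation in general domains}]\label{T1}
For every $\Omega$ there is a relatively closed set $\mathcal Z\subset\Omega$ of measure zero such that the following holds for all $x_0\in\Omega\setminus\mathcal Z$ and all $\alpha>0$.
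\begin{enumerate}[{\rm(I)}]
\item If $q=p$ and $a=0$, then \eqref{henon} has a sequence of classical solutions with $\int_\Omega|\nabla u_j|^2\to\infty$.
\item For every integer $j$ there is $\eps>0$ such that \eqref{henon} has at least $j$ classical solutions whenever $|q-p|<\eps$ and $0\le a<\eps$.
\end{enumerate}
\end{theorem}

The exceptional set is explicit. At a boundary point nearest to $x_0$, the principal curvatures are at most $1/\operatorname{dist}(x_0,\partial\Omega)$. If they are all strictly smaller at one such point, then $x_0\notin\mathcal Z$. For balls this gives a complete answer.

\begin{corollary}[\textbf{a dichotomy for balls}]\label{C1}
Let $\Omega$ be a ball, $x_0\in\R^N$, $\alpha>0$, $q=p$ and $a=0$. Then \eqref{henon} has infinitely many solutions if $x_0\in\Omega$, and none if $x_0\notin\Omega$.
\end{corollary}

Theorem \ref{T1} comes from a local property of the weight. Let $K\ge0$ be H\"older continuous on $\overline\Omega$, and assume:
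\begin{equation}\tag{K}\label{K}
\begin{gathered}
K\text{ is }C^2\text{ near some }z\in\partial\Omega,\qquad K(z)>0,\qquad\partial_\nn K(z)>0,\\
\text{and }z\text{ is a nondegenerate local minimum point of }K|_{\partial\Omega}.
\end{gathered}
\end{equation}
Consider
\begin{equation}\label{general}
-\Delta u=K(x)u^q\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=a\ \text{ on }\partial\Omega.
\end{equation}

\begin{theorem}[\textbf{infinitely many solutions}]\label{T2}
Assume \eqref{K}, $q=p$ and $a=0$. Then \eqref{general} has classical solutions $u_j$ such that $\int_\Omega|\nabla u_j|^2\to\infty$ and $u_j\to0$ locally uniformly in $\overline\Omega\setminus\{z\}$.
\end{theorem}

\begin{theorem}[\textbf{beyond the critical exponent}]\label{T3}
Assume \eqref{K}. For every integer $j$ there is $\eps>0$ such that \eqref{general} has at least $j$ classical solutions whenever $|q-p|<\eps$ and $0\le a<\eps$.
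\end{theorem}

Condition \eqref{K} is open in $K$ and $\Omega$, so the infinite multiplicity survives all small smooth perturbations of the data. We do not know whether $\mathcal Z$ can be taken empty, and our $\eps$ depends on $j$.

The proof runs as follows. Let $c_0$ be the energy of a bubble at $z$. A bubble at height $d$ above a boundary point at distance $|y|$ from $z$ has energy roughly $c_0+d-|y|^2$. Place $k$ bubbles on a line at a height of order $k^{-2}$. If they spread out, they lose energy through the term $-|y|^2$; if they do not, they lose energy by interaction. This produces a min-max level in $(kc_0,kc_0+C/k]$. Bubbles collapsing at $z$ cannot account for that level, but bubbles elsewhere could. We therefore confine the min-max to functions concentrated near $z$, at the price of a Lagrange multiplier. The multiplier is removed by our main estimate, Proposition \ref{quant}. It says that a solution concentrated near $z$ has an energy that exceeds a multiple of $c_0$ by a definite amount. The error is $o(1/k)$, although there may be of order $k$ bubbles in unknown positions.

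Several ingredients have a history. The use of the interaction of many bubbles to kill a homology class is due to Bahri and Coron \cite{BC}, and the number of bubbles is the large parameter in \cite{WY}. For subcritical Schr\"odinger equations, infinitely many positive solutions without symmetry were obtained by other methods in \cite{CPS,dPWY}. Clusters of bubbles at boundary points where $\partial_\nn K>0$ appear, for a slightly subcritical Neumann problem, in \cite{AB}. Lemma \ref{peaks} adapts the blow-up analysis of Schoen and Li \cite{Li}. The cycle used in Section \ref{S4} is classical in the mod $2$ homology of configuration spaces; cf.\ \cite{Fu}.

Section \ref{S2} describes solutions near their peaks, and Section \ref{S3} proves the quantization estimate. The linking is built in Section \ref{S4}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}, and Section \ref{S6} returns to the H\'enon weight.

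\section{Local structure of solutions}\label{S2}

\subsection{Notation and known results}
We write $b=\frac{N-2}2$, $\|u\|=\|\nabla u\|_2$ and $d(x)=d_x=\operatorname{dist}(x,\partial\Omega)$. The symbol $\approx$ means comparability up to constant factors. Functions in $H^1_0(\Omega)$ are extended by zero, and we pass to subsequences without comment. Let $S$ be the Sobolev constant, $c_0=S^{N/2}/N$, and
\[
U_{\xi,\mu}(x)=[N(N-2)]^{b/2}\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^b,\qquad \|U_{\xi,\mu}\|^2=\int U_{\xi,\mu}^{2^*}=S^{N/2}.
\]
Besides standard elliptic estimates we use the following facts.
\begin{enumerate}[(a)]
\item The $U_{\xi,\mu}$, called bubbles, are the only positive solutions of $-\Delta U=U^p$ in $\R^N$ \cite{CGS}. For $1<q<p$, the equation $-\Delta U=U^q$ has no positive solution in $\R^N$. For $1<q\le p$, it has no bounded positive solution in a half-space with zero boundary values \cite{GS}.
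\item In $D^{1,2}(\R^N)$ one has $\|v\|^2-S\|v\|_{2^*}^2\ge c\inf_{A,\xi,\mu}\|v-AU_{\xi,\mu}\|^2$. The kernel of the linearized equation at a bubble is spanned by its derivatives in $\xi$ and $\mu$ \cite{BE}.
\item A bounded nonnegative Palais--Smale sequence for the critical problem is, up to $o(1)$ in $D^{1,2}$, the sum of its weak limit and finitely many asymptotically orthogonal concentrating bubbles \cite{St}. The proof is unchanged by a continuous coefficient and a bounded lower order term. With coefficient $K$, a bubble concentrating at $x$ carries the factor $K(x)^{-b/2}$.
\item Put $\varrho(x,y)=(|x-y|^2+4d_xd_y)^{1/2}\approx|x-y|+d_x+d_y$. The Green function of $\Omega$ satisfies $G(x,y)\approx|x-y|^{2-N}d_xd_y\varrho^{-2}$ \cite{Zh}.
\end{enumerate}

From now on \eqref{K} holds. After a rigid motion and a multiplication of $u$ by a constant, $z=0$, $K(0)=1$, and near $0$ we have $\Omega=\{x_N>\psi(x')\}$ with $\psi(0)=0$, $\nabla\psi(0)=0$. Fix $\omega\in C^\infty(\overline\Omega)$, positive away from $0$ and equal to $d+|x|^2$ near $0$. Then
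\begin{equation}\label{taylor}
K=1-\lambda_0d+\mathcal Q(x')+o(\omega)\quad\text{as }x\to0,
\end{equation}
where $\lambda_0>0$ and $\mathcal Q$ is a positive definite quadratic form. For $0\le s\le s_0$ put $K_s=(1-s\omega)K$ and
\[
E(u)=\frac12\|u\|^2-\frac1{2^*}\int_\Omega Ku_+^{2^*},\qquad\Psi(u)=\frac1{2^*}\int_\Omega\omega Ku_+^{2^*},\qquad E_s=E+s\Psi .
\]
Thus $E_s$ is the functional with coefficient $K_s$. We take $s_0$ and $R_0<1$ so small that $s_0\omega\le\frac12$ and the following holds in $B_{4R_0}$: the signed distance is smooth, $|\nabla\psi|\le1$, $K_s$ is $C^2$, $K_s\ge\frac12$, $-\partial_NK_s\ge c>0$, and $0$ is the only critical point of $K_s|_{\partial\Omega}$. Both numbers will be decreased later. Set $\Omega_0=\Omega\cap B_{R_0}$.

In this section $u\in C^1(\overline\Omega)$ is a positive strong solution of
\begin{equation}\label{class}
\begin{gathered}
\nu:=-\Delta u=K_su^p+g\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\\
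|g|\le\min\{1,\Lambda u/d\},\qquad\Psi(u)\le\delta_0 .
\end{gathered}
\end{equation}
Here $\Lambda$ is given and $\delta_0$ is small, depending on $R_0$. Constants do not depend on $u$, $g$ or $s$. The term $g$ is needed only for Theorem \ref{T3}.

By (d), $\|u\|_1\le C\|\nu d\|_1$ and $u\ge c\|\nu d\|_1\,d$. Outside $B_{R_0/8}$ the potential $K_su^{p-1}$ is small in $L^{N/2}$. Hence the Brezis--Kato iteration \cite{BK} gives
\begin{equation}\label{far}
u_*:=\sup_{\Omega\setminus B_{R_0/4}}u\le C\big(\|\nu d\|_1+\|g\|_\infty\big),\qquad\|\nu d\|_1\le C\Psi(u)^{1/2^*}.
\end{equation}
All our Pohozaev identities come from
\begin{equation}\label{stress}
\T=\nabla u\otimes\nabla u-\Big(\frac{|\nabla u|^2}2-\frac{K_su^{2^*}}{2^*}\Big)\mathrm{Id},\qquad\dv\T=\frac{u^{2^*}}{2^*}\nabla K_s-g\nabla u .
\end{equation}

\subsection{Peaks}
The next lemma assumes no bound on the energy.

\begin{lemma}\label{peaks}
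Fix a sufficiently small $\rho>0$. To each solution of \eqref{class} one can attach finitely many points $\xi_i\in\Omega\cap B_{R_0/2}$, called peaks, and scales $\mu_i\le d_i/10$, where $d_i=d(\xi_i)$, with the following properties. Put
\[
B_i=B_{\rho d_i}(\xi_i),\qquad U_i=K_s(\xi_i)^{-b/2}U_{\xi_i,\mu_i},\qquad t_i=(\mu_i/d_i)^b .
\]
\begin{enumerate}[{\rm(i)}]
\item The balls $4B_i$ are disjoint. In $2B_i$ we have $u\approx U_i$ and $|\nabla u|\le CU_i/(\mu_i+|x-\xi_i|)$.
\item $u\le Cd^{-b}$ outside $\bigcup\frac12B_i$.
\item $d_i\le Ct_i^2$. Along any sequence of solutions and peaks with $t_i\to0$, we have $\mu_i^b(u-U_i)(\xi_i+\mu_i\,\cdot)\to0$ in $C^1_{\rm loc}(\R^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a critical point $\xi\in\Omega\cap B_{R_0/2}$ of $u$, let $V_\xi=K_s(\xi)^{-b/2}U_{\xi,\mu}$, with $\mu=\mu(\xi)$ determined by $V_\xi(\xi)=u(\xi)$. Call $\xi$ a candidate if $d(\xi)\ge10\mu$ and $\frac12\le u/V_\xi\le2$ in $B_{4\mu}(\xi)$. Two candidates whose balls meet have comparable scales. We take as peaks a maximal family of candidates with disjoint balls. It is finite because $u$ is bounded. By the maximum principle, each peak satisfies
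\begin{equation}\label{lower}
u\ge cV_\xi\quad\text{in }B_{d(\xi)/2}(\xi).
\end{equation}
Moreover, there is $C$ such that
\begin{equation}\label{P}
u(x)\ge Cd(x)^{-b}\ \Longrightarrow\ |\xi-x|+\mu(\xi)\le Cu(x)^{-1/b}\ \text{ for some peak }\xi .
\end{equation}
Indeed, let $d(x)u(x)^{1/b}\to\infty$ along a sequence, and let $A\to\infty$ arbitrarily slowly. The doubling lemma \cite{PQS} gives $y$ with $|y-x|\le2Au(x)^{-1/b}$, $u(y)\ge u(x)$, and $u\le2^bu(y)$ in the ball of radius $Au(y)^{-1/b}$ about $y$. By (a), the solutions rescaled at $y$ converge in $C^1_{\rm loc}$ to a multiple of a bubble. This produces a candidate, and by maximality a peak, with $|\xi-x|+\mu(\xi)\le CAu(x)^{-1/b}$. As $A$ diverges arbitrarily slowly, \eqref{P} follows.

For a peak $\xi$, let $r^*\ge2\mu$ be half its distance to the union of $\partial\Omega$ and the other peaks. By \eqref{P}, $u\le C|x-\xi|^{-b}$ in $B_{3r^*/2}(\xi)$. So Harnack's inequality holds on dyadic annuli about $\xi$ within $B_{5r^*/4}(\xi)$. Let $\bar u$ be the spherical mean about $\xi$ and $\varphi(\tau)=e^{b\tau}\bar u(e^\tau)$. Let $r=r(\xi)$ be the largest number in $[2\mu,r^*]$ such that $\varphi$ is nonincreasing on $[\log2\mu,\log r]$.

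\medskip\noindent\emph{Step 1. We have $u\le CV_\xi$ in $B_{5r/4}(\xi)$.}
This is clear if $r/\mu$ is bounded, so let $r/\mu\to\infty$. The functions $\mu^bu(\xi+\mu\,\cdot)$ are locally bounded, and (a) gives $\mu^b(u-V_\xi)(\xi+\mu\,\cdot)\to0$ in $C^1_{\rm loc}$. With $\tau_1=\log r$, the equation and Harnack's inequality give
\[
\varphi''\ge(b^2-\epsilon)\varphi,\qquad\epsilon(\tau)=C\varphi(\tau)^{p-1}+Ce^{2(\tau-\tau_1)}.
\]
On $[\log2\mu,\tau_1]$ the function $\zeta=(b+\varphi'/\varphi)_+$ takes values in $[0,b]$ and satisfies $\zeta'\ge b\zeta-\epsilon$. Integrating back from $\tau_1$ and using the monotonicity of $\varphi$, we get
\[
\zeta(\tau)\le C\varphi(\tau)^{p-1}+Ce^{-c(\tau_1-\tau)}.
\]
For a large fixed $R$, the first term is at most $b/2$ when $\tau\ge\log R\mu$. Hence $\varphi$ decays exponentially there, and consequently $\int\zeta\le C$. Thus $\varphi(\tau)\le C\mu^be^{-b\tau}$, and Harnack's inequality gives the claim.

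\medskip\noindent\emph{Step 2. Pohozaev identities.}
Suppose $\mu/r\to0$. Step 1 gives $\|\nabla u\|_{L^2(B_r(\xi))}\le C$ and $\|u\|_{L^2(B_r(\xi))}=o(r)$, and we have $|g|\le Cu/r$ in $B_r(\xi)$. Hence \eqref{stress} yields
\begin{equation}\label{poh}
\begin{gathered}
\int_{\partial B_r(\xi)}\T\nn=\frac{S^{N/2}}{2^*}K_s(\xi)^{-N/2}\nabla K_s(\xi)+o(1),\\
\int_{\partial B_r(\xi)}\big((x-\xi)\cdot\T\nn+bu\,\partial_\nn u\big)=o(r).
\end{gathered}
\end{equation}
For a function $A|x-\xi|^{2-N}+H$ with $H$ harmonic, the quadratic parts of these two integrals are negative multiples of $A\nabla H(\xi)$ and $AH(\xi)$, respectively.

Let $t=(\mu/r)^b$. The first integral is $O(t^2/r)$ and $|\nabla K_s|\ge c$, so $r\le Ct^2$. The functions $v=t^{-1}r^bu(\xi+r\,\cdot)$ converge in $C^1_{\rm loc}(B_{5/4}\setminus\{0\})$ to $A|x|^{2-N}+H$, with $A>0$ and $H$ harmonic in $B_{5/4}$. The second integral is $o(t^2)$, so $H(0)=0$.

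Suppose in addition that $r/d(\xi)\to0$. Then the $v$ are positive and superharmonic on expanding balls, so they converge in $L^1_{\rm loc}(\R^N)$. Thus $H$ extends to a superharmonic function on $\R^N$ with $H\ge-A|x|^{2-N}$. Therefore $H\ge0$, and so $H\equiv0$.

\medskip\noindent\emph{Step 3. We have $r(\xi)\ge c\,d(\xi)$ for all peaks.}
Otherwise choose, along a sequence, a peak minimizing $r/d$, with $r/d\to0$. Every peak $\xi'$ at distance $O(r)$ from $\xi$ then has $r(\xi')\approx r$.

Suppose first that all such peaks have $\mu(\xi')\approx r$. By \eqref{P}, the functions $r^bu(\xi+r\,\cdot)$ are locally bounded. They converge to a multiple of a bubble with center $0$ and scale at most $\frac12$. This limit has no other critical point, so $r^*/r\to\infty$. Also $\varphi'(\log r)<0$. This contradicts the maximality of $r$.

So, after replacing $\xi$ by a nearby peak, we may assume $\mu/r\to0$. By Step 2, $v\to A|x|^{2-N}$. Hence $\varphi'(\log r)<0$, so $r=r^*$ and there is a peak $\xi'$ at distance $2r$. The limit of $v$ is bounded away from $0$, so \eqref{lower} at $\xi'$ forces $\mu(\xi')=o(\mu)$. But on $\partial B_{r(\xi')}(\xi')$, \eqref{lower} and Step 1 give $cV_\xi\le u\le CV_{\xi'}$. Thus $\mu\le C\mu(\xi')$, a contradiction.

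\medskip
Now (i) follows from Steps 1 and 3, \eqref{lower} and gradient estimates. Item (ii) follows from \eqref{P}, and (iii) from Steps 1--3.
\end{proof}

Let $\Omega^*=\Omega\setminus\bigcup B_i$. We describe $u$ there by means of
\[
\PP(x,y)=d_xd_y\varrho(x,y)^{-N},\qquad w(x)=\int_\Omega\PP(x,y)\nu(y)\,dy,\qquad t(x)=d_x^b\,w(x).
\]
Clearly $w\approx w(x)$ on $B_{d_x/2}(x)$. By (d), $w\le Cu$, and the mean of $u$ over $B_{d_x/2}(x)$ is at most $Cw(x)$. Lemma \ref{peaks} and local linear estimates therefore give
\begin{equation}\label{w}
u+d|\nabla u|\le Cw\ \text{ in }\Omega^*,\qquad t\approx t_i\ \text{ in }B_i,\qquad\int_{B_i}\nu w\approx t_i^2 .
\end{equation}

\subsection{Solutions with bounded energy}

\begin{proposition}\label{compact}
A set of solutions of \eqref{class} that is bounded in $H^1_0(\Omega)$ is bounded in $L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Suppose that $\|u\|\le C$ and $\max u\to\infty$ along a sequence. The number of peaks is bounded, since $\int_{B_i}u^{2^*}\ge c$. Testing \eqref{stress} with a cutoff of $e_N$ gives $\int_{\partial\Omega\cap B_{2R_0}}|\partial_\nn u|^2\le C$. If $\bar x$ is the boundary point nearest to $x\in\Omega_0$, then (d) gives $|\partial_\nn u(\bar x)|\ge cw(x)/d_x$. Hence
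\begin{equation}\label{rellich}
\int_{\Omega_0\cap\{d<h\}}\frac{w^2}{d^2}\le Ch\qquad\text{for all }h>0.
\end{equation}
In particular $t^2\le Cd$ in $B_{2R_0/3}$. With Lemma \ref{peaks}(iii), this gives $t_i^2\approx d_i$.

At a maximum point of $u$ we have $d^bu\to\infty$, since otherwise rescaling would give a half-space solution excluded by (a). So some peak, say $\xi_1$, has $t_1\to0$. Then $d_1\to0$ and $\xi_1\to z'\in\partial\Omega$.

Let $v=d_1^{\,b-1/2}u(\bar\xi_1+d_1\,\cdot)$. The rescaled domains converge to a half-space $\mathbb H$. The rescaled peaks that stay in compact subsets of $\mathbb H$ converge to distinct points $z_i$. By Lemma \ref{peaks}, \eqref{w} and the bounds just proved,
\[
v\to\sum a_iG_{\mathbb H}(\cdot,z_i)+H\quad\text{in }C^1_{\rm loc}(\mathbb H\setminus\{z_i\}),
\]
with $a_i>0$ and $H\ge0$ harmonic. By \eqref{rellich} and Fatou's lemma, $H/\operatorname{dist}(\cdot,\partial\mathbb H)$ is square integrable on the unit strip along $\partial\mathbb H$. The Herglotz representation then forces $H=0$.

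Let $H_i$ be the regular part of the limit at $z_i$. The identities \eqref{poh} also hold on $B_i$. They give $H_i(z_i)=0$ and $a_i\nabla H_i(z_i)=-c\nabla K_s(z')$ with $c>0$, where $s$ now denotes the limiting parameter. Regard $F=\sum a_iH_i(z_i)$ as a function of the points $z_i$, with the $a_i$ fixed. Then $\nabla_{z_i}F=2a_i\nabla H_i(z_i)$, and $F$ is homogeneous of degree $2-N$ about every $z_0\in\partial\mathbb H$. Since $F=0$ at our configuration, Euler's identity gives
\[
\sum_i(z_i-z_0)\cdot\nabla K_s(z')=0\qquad\text{for all }z_0\in\partial\mathbb H .
\]
Thus $\nabla K_s(z')=0$, a contradiction.
\end{proof}

\section{Energy quantization with many peaks}\label{S3}

In this section $u$ solves \eqref{class} with $g=0$. Our aim is the following estimate.

\begin{proposition}\label{quant}
If $s_0$ is small, there is $c_1>0$ with the following property. Fix $A>0$. If $u\in H^1_0(\Omega)$ is a positive solution of $-\Delta u=K_su^p$ with $\|u\|^2\le Ak$ and $\Psi(u)\le A/k$, then for some integer $m$
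\[
c_1\Psi(u)-o(1/k)\le E(u)-mc_0\le O(1/k)\qquad\text{as }k\to\infty,
\]
uniformly in $u$ and $s\in[0,s_0]$.
\end{proposition}

Let $\Gamma(x-y)=\gamma_N|x-y|^{2-N}$ be the fundamental solution of $-\Delta$. Put $u_i=\Gamma*(\nu1_{B_i})$ and $H_i=u-u_i$. In $2B_i$ we have $-\Delta H_i=\nu1_{2B_i\setminus B_i}$, so Lemma \ref{peaks}(i) gives
\begin{equation}\label{Hi}
u_i\le CU_i\ \text{ in }\R^N,\qquad|H_i|+d_i|\nabla H_i|\le Ct_id_i^{-b}\ \text{ in }B_i .
\end{equation}
Symmetrizing the double integrals, we also find
\begin{equation}\label{self}
\int_{B_i}\nu\,\nabla u_i=0,\qquad\int_{B_i}\nu\,\big((x-\xi_i)\cdot\nabla u_i+bu_i\big)=0 .
\end{equation}

\subsection{The total interaction}

\begin{lemma}\label{tension}
Let $0<\kappa<\frac12$, and let $R_0$ and $\rho$ be small depending on $\kappa$. If $\Theta:=\int_\Omega\omega^{1-\kappa}Ku^{2^*}$ is sufficiently small, then
\[
\sum_it_i^2+\int_{\Omega^*}|\nabla u|^2+\Big(\int_{\Omega^*}u^{2^*}\Big)^{2/2^*}\le C\Theta .
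\]
\end{lemma}

\begin{proof}
We use a Pohozaev identity for a vector field that pushes away from the boundary with a concave profile. For $h_0\in(0,1]$ define
\[
f(0)=0,\qquad f'(h)=h^{-\kappa}(1+h/h_0)^{-1},\qquad\bar f(h)=f(h)/h .
\]
Then $f'$ is convex and decreasing, $h|f''|\le2f'$, $f\le2h^{1-\kappa}$, and
\begin{equation}\label{f}
f'\le(1-\kappa)\bar f,\qquad f'(h)\le2\Big(\frac{h_0}h\Big)^\kappa\bar f(h),\qquad\int_0^\infty\frac{f'(\tau)}{\tau+h}\,d\tau\le C\bar f(h).
\end{equation}
No constant below depends on $h_0$. We regard $f,f',\bar f$ as functions of $x$ through $d_x$, and write $f_x=f(d_x)$ and so on. In $\Omega_0$ put
\[
Z=f\nabla d,\quad\D=Z\cdot\nabla+bf',\quad w_0=\int_{\Omega_0}\PP(\cdot,y)\nu(y)\,dy,\quad\mathcal I=\int_{\Omega_0}\nu\bar fw_0<\infty .
\]
By \eqref{far}, $w\ge cu_*d$ and $u_*$ is small, while $w-w_0\le Cu_*^pd$. So $w\le2w_0$. Note also that $\int_{\Omega_0}f\nu u\le C\Theta$.

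\medskip\noindent\emph{Step 1. A positive kernel.}
Let $\widehat G=G-\Gamma$ on each $B_i\times B_i$, and $\widehat G=G$ elsewhere. Differentiating on each piece separately, we claim that
\begin{equation}\label{kernel}
(\D_x+\D_y)\widehat G\ge c(\bar f_x+\bar f_y)\PP-C(f_x+f_y)G\qquad\text{in }\Omega_0\times\Omega_0 .
\end{equation}
Write $r=|x-y|$ and $G=\gamma_N(r^{2-N}-\varrho^{2-N})+\mathcal E$. Then
\begin{equation}\label{green}
|\mathcal E|+d_x|\nabla_x\mathcal E|+d_y|\nabla_y\mathcal E|\le o(1)\,\PP\quad\text{in }\Omega_0\times\Omega_0,\ \text{ as }R_0\to0 .
\end{equation}
To see this, dilate by $1/\varrho(x,y)$. The domain converges smoothly to a half-space, for which $\mathcal E=0$. By Schauder estimates in each variable, $\mathcal E\to0$ in $C^2$ up to the boundary, locally away from $\{x=y\in\partial\Omega\}$. Moreover $\mathcal E$ vanishes when either variable is on the boundary. Integrating along the normal in those variables that are close to the boundary gives \eqref{green}.

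Let $T=(f'_x+f'_y)r^2-2(Z(x)-Z(y))\cdot(x-y)$. A direct computation gives
\begin{align*}
(\D_x+\D_y)r^{2-N}&=b\,r^{-N}T,\\
-(\D_x+\D_y)\varrho^{2-N}&=-b\varrho^{-N}T+4b\,\PP\,(\bar f_x-f'_x+\bar f_y-f'_y).
\end{align*}
By \eqref{f}, the last term is at least $4b\kappa(\bar f_x+\bar f_y)\PP$. By \eqref{green}, it dominates the contribution of $\mathcal E$ if $R_0$ is small. On $B_i\times B_i$ we have $\varrho^{-N}|T|\le C\rho^2\bar f_x\PP$, which proves \eqref{kernel} there if $\rho$ is small. For the other pairs, Taylor's formula for $d$ and the convexity of $f'$ give
\begin{align*}
2(Z(x)-Z(y))\cdot(x-y)&\le2(f_x-f_y)(d_x-d_y)+C(f_x+f_y)r^2\\
&\le(f'_x+f'_y)(d_x-d_y)^2+C(f_x+f_y)r^2 .
\end{align*}
So $T\ge-C(f_x+f_y)r^2$. Since $0\le(r^{-N}-\varrho^{-N})r^2\le CG$, \eqref{kernel} follows.

Let $\hat u=H_i$ in $B_i$ and $\hat u=u$ in $\Omega^*$, so that $\hat u=\int_\Omega\widehat G(\cdot,y)\nu(y)\,dy$. The points $y\notin\Omega_0$ contribute at most $Cu_*^pf\le Cu_*^{p-1}\bar fw_0$ to $|\D\hat u|$. Symmetrizing the remaining part and using \eqref{kernel}, we obtain
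\begin{equation}\label{below}
\int_{\Omega_0}\nu\,\D\hat u\ge c\,\mathcal I-C\Theta .
\end{equation}

\medskip\noindent\emph{Step 2. The Pohozaev identity.}
Let $Z_i=Z(\xi_i)+f'(d_i)(x-\xi_i)$. Using cutoff functions, build a field $Y$ equal to $Z_i$ in $B_i$ and to $Z$ outside $\bigcup2B_i$. Then $|Y|\le Cf$, $|DY|\le C(f'+f)$, and $|Y-Z|\le C(f'+f)|x-\xi_i|$ in $2B_i$. Integrate $\dv(K_su^{2^*}Y)$ over $\Omega_0$. The boundary term is $O(u_*^{2^*})=O(\Theta)$, so
\[
\int_{\Omega_0}\nu\Big(Y\cdot\nabla u+\frac bNu\dv Y\Big)=O(\Theta).
\]
In $\Omega^*$, the bracket differs from $\D u$ by at most $C(f'+f)w$, by \eqref{w}. In $B_i$, \eqref{self} allows us to replace $u$ by $H_i$. By \eqref{Hi}, the bracket then differs from $\D H_i$ by at most $C(f'+f)t_id_i^{-b-1}|x-\xi_i|$. Also $\int_{B_i}\nu|x-\xi_i|\le C\mu_i^{b+1}$. The errors containing $f$ add up to $O(\Theta)$. With \eqref{below} we arrive at
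\begin{equation}\label{main}
\mathcal I\le C\Theta+C\sum_if'(d_i)\,t_i^{2+1/b}+C\int_{\Omega_0\cap\Omega^*}f'\nu w .
\end{equation}

\medskip\noindent\emph{Step 3. Absorption.}
We first show that
\begin{equation}\label{hardy}
\int_{\Omega_0}f'\frac{w^2}{d^2}\le C\,\mathcal I .
\end{equation}
Integration over the level sets of $d$ and \eqref{f} give $\int_{\Omega_0}f'_x\varrho(x,y)^{-N}dx\le C\bar f_y$. Since $\varrho(y,y')\le C\max\{\varrho(x,y),\varrho(x,y')\}$, it follows that
\[
\int_{\Omega_0}f'_x\,\varrho(x,y)^{-N}\varrho(x,y')^{-N}dx\le C(\bar f_y+\bar f_{y'})\varrho(y,y')^{-N}.
\]
Multiplying by $d_yd_{y'}\nu(y)\nu(y')$ and integrating over $\Omega_0\times\Omega_0$ proves \eqref{hardy}.

For a small $\eps>0$, let $h_1$ be the largest number in $(0,1]$ such that $t\le\eps$ in $\Omega_0\cap\{d\le h_1\}$. It exists because $w\le Cu$. Choose $h_0=\eps h_1$. Where $d>h_1$, we have $f'\le2\eps^\kappa\bar f$ by \eqref{f}. Where $d\le h_1$, we have $t_i\le C\eps$ at peaks, and $\nu w\le C\eps^{p-1}w^2/d^2$ in $\Omega^*$. By \eqref{w} and \eqref{hardy}, the last two terms of \eqref{main} are thus at most $C(\eps^\kappa+\eps^{1/b}+\eps^{p-1})\mathcal I$. Fixing $\eps$ small, we get $\mathcal I\le C\Theta$.

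If $h_1<1$, there is $x\in\overline\Omega_0$ with $d_x=h_1$ and $t(x)\ge\eps$. Since $u_*$ is small, $x\in B_{R_0/4}$. Restricting \eqref{hardy} to $B_{d_x/2}(x)$ gives $f'(h_1)\eps^2\le C\Theta$. As $f'(h_1)\ge\eps/2$, this is impossible for small $\Theta$. Hence $h_1=1$ and $\bar f\ge c$ in $\Omega_0$. By \eqref{w},
\[
\sum_it_i^2+\int_{\Omega^*}K_su^{2^*}\le C\Theta .
\]
In particular, $K_su^{p-1}$ is small in $L^{N/2}(\Omega^*)$. For any Lipschitz function $\zeta$ vanishing on $\bigcup B_i$, testing the equation with $\zeta^2u$ therefore gives
\begin{equation}\label{cacc}
\|\zeta u\|^2\le2\int_\Omega u^2|\nabla\zeta|^2 .
\end{equation}
Take $\zeta=1$ outside $\bigcup2B_i$, with $|\nabla\zeta|\le C/d_i$ in $2B_i$. The right side is at most $C\sum t_i^2$. Sobolev's inequality, and Lemma \ref{peaks}(i) in $2B_i\setminus B_i$, complete the proof.
\end{proof}

\subsection{The energy of one peak}
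Below, $\beta>0$ is a small number depending only on $N$.

\begin{lemma}\label{one}
As $t_i\to0$,
\[
\frac1N\int_{B_i}K_su^{2^*}=c_0K_s(\xi_i)^{-b}+O\big(t_i^{2+\beta}+\mu_i\big).
\]
\end{lemma}

\begin{proof}
Let $K_i=K_s(\xi_i)$ and $J(v)=\frac12\|v\|^2-\frac{K_i}{2^*}\int_{\R^N}|v|^{2^*}$. By \eqref{Hi},
\[
|\Delta u_i+K_iu_i^p|\le C\big(|x-\xi_i|U_i^p+t_id_i^{-b}U_i^{p-1}\big)1_{B_i}+CU_i^p1_{\R^N\setminus B_i}.
\]
Since $U_i^{p-1}\le C\mu_i^{1/4}|x-\xi_i|^{-9/4}$, the right side is $O(\mu_i+t_i^{1+\beta})$ in $L^{2N/(N+2)}$. By Lemma \ref{peaks} and dominated convergence, $\nu1_{B_i}-K_iU_i^p\to0$ in the same space, so $\|u_i-U_i\|\to0$. By the nondegeneracy in (b), the distance from $u_i$ to the manifold of positive critical points of $J$ is $O(\|J'(u_i)\|)$. Hence
\[
J(u_i)=c_0K_i^{-b}+O(\mu_i^2+t_i^{2+2\beta}).
\]
On the other hand, $\|u_i\|^2=\int_{B_i}\nu u_i$. Substituting $u_i=u-H_i$ and expanding,
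\[
J(u_i)=\frac1N\int_{B_i}\nu u+\frac12\int_{B_i}\nu H_i+O(\mu_i+t_i^{2+\beta}).
\]
Finally, integrating $\dv(K_su^{2^*}(x-\xi_i))$ gives $\int_{B_i}\nu((x-\xi_i)\cdot\nabla u+bu)=O(\mu_i+t_i^{2^*})$. By \eqref{self} and \eqref{Hi}, this implies $\int_{B_i}\nu H_i=O(\mu_i+t_i^{2+\beta})$.
\end{proof}

\subsection{Proof of Proposition \ref{quant}}
By H\"older's inequality, $\Theta\le Ck^{2\kappa-1}$. We fix $\kappa=\kappa(N)$ so small that
\[
\Theta^{1+\beta/2}+k^{-\beta}\Theta=o(1/k),
\]
and then fix $R_0$ and $\rho$ as in Lemma \ref{tension}. That lemma shows that $\max t_i\to0$, and that $\sum t_i^{2+\beta}$ and $\int_{\Omega^*}u^{2^*}$ are $o(1/k)$. Also $\sum\omega(\xi_i)\le C\Psi(u)\le C/k$. Hence $|\xi_i|\le Ck^{-1/2}$ and $\sum\mu_i=o(\sum d_i)=o(1/k)$. By Lemma \ref{peaks},
\begin{equation}\label{sum}
\int_\Omega\varphi\,u^{2^*}=S^{N/2}\sum_i\varphi(\xi_i)+o(1/k)
\end{equation}
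whenever $|\varphi|\le C\omega$ in $\Omega$ and $|\nabla\varphi|\le C$ in $\Omega_0$. Let $m$ be the number of peaks. Since $E_s(u)=\frac1N\int K_su^{2^*}$, Lemma \ref{one} gives
\begin{equation}\label{energy}
E_s(u)=mc_0+bc_0\sum_i(1-K_s(\xi_i))+o(1/k).
\end{equation}

The terms of this sum have no sign, so we add a dilation identity. Let $X$ be the field $x+(x'\cdot\nabla\psi-\psi)e_N$, multiplied by a cutoff that is supported in $B_{R_0}$ and equals $1$ near $0$. It is tangent to $\partial\Omega$, and $|DX-\mathrm{Id}|\le C|x|$. Since $\int_\Omega\operatorname{tr}\T=0$, \eqref{stress} gives
\begin{equation}\label{dil}
-\frac1{2^*}\int_\Omega u^{2^*}X\cdot\nabla K_s=\int_\Omega\T:(DX-\mathrm{Id}).
\end{equation}
We claim that the right side is $o(1/k)$.

On $B_i$, testing \eqref{stress} with the linear functions $(x-\xi_i)_j$ gives $|\int_{B_i}\T|\le C(t_i^2+\mu_i)$. Also $\int_{B_i}|x-\xi_i||\T|=o(d_i)$. Freezing $DX$ at $\xi_i$, we see that the balls contribute $O(k^{-1/2}\Theta)+o(1/k)$.

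For $\Omega^*$, let $e(r)=\int_{\Omega\setminus B_r}|\nabla u|^2$ with $k^{-1/3}\le r\le k^{-1/4}$. All the $B_i$ lie in $B_r$, and $u$ vanishes on at least a third of $B_{2r}\setminus B_r$. So \eqref{cacc} and Poincar\'e's inequality give $e(2r)\le C_N(e(r)-e(2r))$. By iteration, $e(k^{-1/4})\le Ck^{-\beta}\Theta$. Hence $\int_{\Omega^*}|x||\T|\le Ck^{-\beta}\Theta+o(1/k)$, and the claim follows.

By \eqref{sum} and \eqref{dil}, $\sum(X\cdot\nabla K_s)(\xi_i)=o(1/k)$. As in \eqref{taylor}, Taylor's formula gives $X\cdot\nabla K=-\lambda_0d+2\mathcal Q(x')+o(\omega)$. Therefore, near $0$,
\[
1-K_s+\tfrac34X\cdot\nabla K_s=\tfrac14\lambda_0d+\tfrac12\mathcal Q(x')+o(\omega)+O(s\omega)\approx\omega .
\]
Together with \eqref{energy} and \eqref{sum}, this gives
\[
c\Psi(u)-o(1/k)\le E_s(u)-mc_0\le C\Psi(u)+o(1/k),
\]
where $c$ is independent of $A$ and of small $s_0$. Since $E=E_s-s\Psi$, it remains to take $s_0\le c/2$. \qed

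\section{A linking above the level of $k$ bubbles}\label{S4}

\subsection{Test functions}
Fix a small $R>0$. For $y\in[-R,R]^{N-1}$ let $\hat y=(y,\psi(y))\in\partial\Omega$. For small $h>0$ define $\mu$ by $(\mu/h)^{N-2}=h$, and let
\[
\phi_{y,h}=(U_{\hat y+he_N,\mu}-\mathrm{const})_+\in H^1_0(\Omega),
\]
where the constant is chosen so that the support has radius $h/2$. Then $\|\phi_{y,h}\|^2\le S^{N/2}$ and $\int\phi_{y,h}^{2^*}\ge S^{N/2}-Ch$. If $s_0$ is small, then $K_{s_0}\ge1+c|y|^2-Ch$ on the support. Hence
\begin{equation}\label{single}
E_{s_0}(a\phi_{y,h})\le c_0+C_0h-c\big(|y|^2+(a-1)^2\big)\qquad\text{for }0\le a\le2 .
\end{equation}

We superpose nonnegative functions by $u\oplus v=(u^2+v^2)^{1/2}$. This operation is associative and continuous in $H^1_0(\Omega)$. We have $E_{s_0}(u\oplus v)=E_{s_0}(u)+E_{s_0}(v)-D(u,v)$, where
\[
D(u,v)=\frac12\int\frac{|u\nabla v-v\nabla u|^2}{u^2+v^2}+\frac1{2^*}\int K_{s_0}\big((u\oplus v)^{2^*}-u^{2^*}-v^{2^*}\big)
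\]
and both integrands are nonnegative. If $a,a'\in[\frac12,2]$ and $|y-y'|\le h/20$, then
\begin{equation}\label{pair}
D(a\phi_{y,h},a'\phi_{y',h})\ge c\min\big\{1,\ h\,(h/|y-y'|)^{N-2}\big\}.
\end{equation}
Indeed, let $r\approx|y-y'|$ be the distance between the centers. If $r\le\mu$, the second integral is at least $c$. If $r\ge\mu$, consider the ball of radius $r/10$ about the midpoint. There both functions are comparable to $\mu^br^{2-N}$. Their derivatives along the line of centers have opposite signs and size $\mu^br^{1-N}$. So the first integral is at least $c(\mu/r)^{N-2}$.

Let $h_+=L^2/k^2$ and $0<h_-<h_+$. Let $Q$ be the polytope of dimension $2k+N-1$ given by
\[
a\in[0,2]^k,\quad-R\le\tau_1\le\dots\le\tau_k\le R,\quad y''\in[-R,R]^{N-2},\quad h\in[h_-,h_+].
\]
Define $\gamma:Q\to H^1_0(\Omega)$ by $\gamma=\bigoplus_{i=1}^ka_i\phi_{(\tau_i,y''),h}$, and put $\eta=C_0L^2/k$.

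\begin{lemma}\label{upper}
There is $L$ such that, for all large $k$:
\begin{enumerate}[{\rm(i)}]
\item $E\circ\gamma\le E_{s_0}\circ\gamma\le kc_0+C_0kh\le kc_0+\eta$ on $Q$;
\item $E\circ\gamma\le kc_0-kh_+$ on every facet of $Q$ other than $\{h=h_-\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\sum(\tau_i^2+|y''|^2+(a_i-1)^2)$. By \eqref{single}, for any family of disjoint pairs of indices,
\[
E_{s_0}\circ\gamma\le kc_0+C_0kh-cW-\sum_{\rm pairs}D .
\]
This gives (i). On a facet where $h$ is not fixed, either $W\ge c$, or two bubbles with amplitudes at least $\frac12$ coincide. Then the energy is at most $kc_0+\eta-c$, which gives (ii) for large $k$.

On the facet $h=h_+$ we may assume $cW\le(C_0+1)kh_+$. Then all $a_i\ge\frac12$, and at least half of the $\tau_i$ satisfy $|\tau_i|\le C\sqrt{h_+}$. Among these there are at least $k/10$ disjoint consecutive pairs with gaps at most $C\sqrt{h_+}/k=Ch_+/L$. By \eqref{pair}, they lower the energy by at least $cL^{N-2}kh_+$. It suffices to take $L$ large.
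\end{proof}

\subsection{The dual set}
Fix a large $k=2^l$. To each word $\mathsf w\in\{\pm1\}^j$, $0\le j<l$, attach a vector $v_{\mathsf w}\in S^{N-2}$. For $r>0$ define the $k$ points
\begin{equation}\label{tree}
y_\epsilon=r\sum_{j=1}^l4^{l-j}\epsilon_j\,v_{\epsilon_1\dots\epsilon_{j-1}}\in\R^{N-1},\qquad\epsilon\in\{\pm1\}^l .
\end{equation}
Their mutual distances are at least $r$, and $|y_\epsilon|\le k^2r$. Replacing one $v_{\mathsf w}$ by $-v_{\mathsf w}$, while exchanging the two subtrees below $\mathsf w$, permutes the points. These operations generate a free action on $(S^{N-2})^{k-1}$ of the automorphism group of the binary tree, which has order $2^{k-1}$. The quotient $\Sigma$ is a closed manifold of dimension $(k-1)(N-2)$. Each $y\in\Sigma$ determines an unordered configuration $\{y_1,\dots,y_k\}$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small $\theta>0$ let $\ell=\theta r$ and $\chi_i=\chi(|x-\hat y_i|/\ell)$. For $u\in H^1_0(\Omega)$ and $y\in\Sigma$ put
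\begin{gather*}
\mathcal F_i(u,y)=\Big(\int\chi_iu_+^{2^*}-S^{N/2},\ \int\chi_i\,(x'-y_i)\,u_+^{2^*}\Big)\in\R^N,\\
\sigma(u,y)=\int\min\big\{1,\ \ell^{-1}\min_i|x-\hat y_i|\big\}\,u_+^{2^*}.
\end{gather*}
For each $u$, the family $\mathcal F=(\mathcal F_i)$ is a section of a vector bundle of rank $Nk$ over $\Sigma$. Let
\[
\mathcal S=\{u\in H^1_0(\Omega):\ \mathcal F(u,y)=0\text{ and }\sigma(u,y)=\theta\text{ for some }y\in\Sigma\}.
\]

\begin{lemma}\label{dual}
Fix $\theta$ small. There are $c_k,C_k>0$ such that the following holds for small $r$. If $\mathcal F(u,y)=0$ and $\sigma(u,y)\le\theta$, then $E(u)\ge kc_0-C_kr^2$. Moreover, $E\ge kc_0+c_kr$ on $\mathcal S$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. Let $O=\Omega\setminus\bigcup B_\ell(\hat y_i)$ and $e=\int_O|\nabla u|^2$. The function $u$ vanishes on a fixed portion of each small annulus about $\hat y_i$. So the Poincar\'e and Sobolev inequalities, together with $\int_Ou^{2^*}\le\theta$, give
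\[
\sum_i\int_{\ell<|x-\hat y_i|<r/2}\frac{u^2}{|x-\hat y_i|^2}\le Ce,\qquad\int_Ou^{2^*}\le C\theta^{2/N}e .
\]
Choose logarithmic cutoffs $\zeta_0,\dots,\zeta_k\ge0$ with $\sum\zeta_i^2=1$, such that for $i\ge1$ we have $\zeta_i=1$ in $B_{2\ell}(\hat y_i)$ and $\zeta_i=0$ outside $B_{r/2}(\hat y_i)$. With $v_i=\zeta_iu$,
\[
|\nabla u|^2\le\sum_{i\ge0}|\nabla v_i|^2,\qquad\sum_{i\ge0}\|v_i\|^2\le\|u\|^2+C|\log\theta|^{-2}e .
\]
For $i\ge1$ we have $S^{N/2}\le\int v_i^{2^*}\le S^{N/2}+\theta$. Put $\delta_i=\|v_i\|^2-S\|v_i\|_{2^*}^2\ge0$, so that $\|v_i\|^2\ge S^{N/2}+\delta_i$. We claim that
\begin{equation}\label{tail}
\int_{\R^N\setminus B_\ell(\hat y_i)}|\nabla v_i|^2\le C\delta_i .
\end{equation}
This is clear unless $\delta_i$ is small. In that case (b) gives $W_i=A_iU_{\xi_i,\mu_i}$ with $\|v_i-W_i\|^2\le C\delta_i$. Since $\sigma\le\theta$ is small, $|\xi_i-\hat y_i|+\mu_i\le\ell/2$. The integrals of $|\nabla W_i|^2$ over $\R^N\setminus B_\ell(\hat y_i)$ and over $B_{2\ell}(\hat y_i)\setminus(B_\ell(\hat y_i)\cup\Omega)$ are then both comparable to $(\mu_i/\ell)^{N-2}$. As $v_i=0$ on the second set, $(\mu_i/\ell)^{N-2}\le C\delta_i$, and \eqref{tail} follows.

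Thus $e\le C\delta_*$, where $\delta_*=\|v_0\|^2+\sum\delta_i$ and $C$ is independent of $\theta$. On the support of $\chi_i$ we have $K\le1-cd+C_kr^2$. For small $\theta$, these estimates combine to give
\[
E(u)\ge kc_0+\frac{\delta_*}4+c\sum_i\int\chi_i\,d\,u^{2^*}-C_kr^2 .
\]
This proves the first assertion.

If the second fails, then along a sequence $r\to0$ there are $u\in\mathcal S$ with $\delta_*\to0$ and $\int\chi_i\,d\,u^{2^*}=o(\ell)$. Hence $\int_Ou^{2^*}\to0$ and $\mu_i=o(\ell)$. So, up to $o(1)$, the mass of $u^{2^*}$ lies within $o(\ell)$ of the points $\xi_i$, and also within $o(\ell)$ of $\partial\Omega$. Since $\mathcal F=0$, we have $\xi_i'-y_i=o(\ell)$. Thus $\xi_i-\hat y_i=o(\ell)$ and $\sigma\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{link}
For every large $k=2^l$ one can choose $r$, $h_-$ and $\eps>0$ so that:
\begin{enumerate}[{\rm(i)}]
\item $E\le kc_0+\eps$ on $\gamma(\partial Q)$, and $E\ge kc_0+6\eps$ on $\mathcal S$;
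\item if $\tilde\gamma:Q\to H^1_0(\Omega)$ is continuous and equals $\gamma$ on $\partial Q$, then $\tilde\gamma(Q)$ meets $\mathcal S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $r$ small with $C_kr^2<kh_+$, put $\eps=c_kr/6$, and then take $h_-$ very small. Lemmas \ref{upper} and \ref{dual} give (i).

For (ii), we find the zeros of $\mathcal F(\gamma(\cdot),\cdot)$ on $\partial Q\times\Sigma$ with $\sigma\le\theta$. By the same lemmas, they lie over the interior of the facet $h=h_-$. At such a zero, each of the $k$ balls $B_{2\ell}(\hat y_i)$ meets the support of one of the $k$ bubbles. Since $h_-\ll\ell\ll r$, this is a bijection $i\mapsto j$. As $\sigma\le\theta$, the supports lie inside the balls $B_\ell(\hat y_i)$. With $S_h=\int\phi_{0,h_-}^{2^*}$, we then have locally
\[
\mathcal F_i=\Big(a_j^{2^*}S_h-S^{N/2},\ a_j^{2^*}S_h\big((\tau_j,y'')-y_i\big)\Big).
\]
The first components determine the $a_j$. The last $N-2$ components say that $y''_\epsilon=y''$ for all $\epsilon$, where $''$ means that the first coordinate is omitted. By \eqref{tree}, this is a homogeneous linear system in $y''$ and the $v''_{\mathsf w}$. It is invertible, because its columns are multiples of the Haar basis. So every $v_{\mathsf w}$ equals $\pm e_1$, and these $2^{k-1}$ choices form a single point of $\Sigma$. The remaining components determine $\tau_1<\dots<\tau_k$. Conversely, these values give a zero with $\sigma<\theta$. There is thus exactly one zero. It is nondegenerate, since the $v''_{\mathsf w}$ are local coordinates on $\Sigma$.

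Suppose that $\tilde\gamma(Q)$ misses $\mathcal S$. Then the zero set of $\mathcal F(\tilde\gamma(\cdot),\cdot)$ in the open subset $\{\sigma(\tilde\gamma(\cdot),\cdot)<\theta\}$ of $Q\times\Sigma$ is compact. Now $\dim(Q\times\Sigma)=Nk+1$. A smooth transverse approximation of the section therefore vanishes on a compact one-dimensional manifold with an odd number of boundary points. This is impossible.
\end{proof}

\section{Multiple positive solutions: proof of Theorems \ref{T2} and \ref{T3}}\label{S5}

\begin{proposition}\label{exist}
There is $A>0$ and, for every large $k=2^l$, there is $\eps_k>0$ with the following property. Let $g\in C_c(\R)$ satisfy $t_+^p+g(t)\ge0$ and $\|g\|_1+\|g\|_\infty\le\eps_k$. Then $-\Delta u=K(u^p+g(u))$ has a positive solution $u\in H^1_0(\Omega)$ with
\[
\|u\|^2\le Ak,\qquad\eps_k\le\Psi(u)\le A/k .
\]
\end{proposition}

\begin{proof}
Let $\delta=A/(2k)$. Since $\eta=C_0L^2/k$, we can take $A$ so large, independently of $k$, that $s_0\delta\ge2\eta$ and $c_1\delta\ge8\eta$. Let $\eps$ be as in Proposition \ref{link}. Taking $\tilde\gamma=\gamma$ there shows that $6\eps\le\eta$.

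\medskip\noindent\emph{Step 1. A confined min-max for a truncated problem.}
Fix $\bar p\in(1,p)$. Define $F_M$ by $F_M(0)=0$, $F_M'(t)=t_+^p$ for $t\le M$, and $F_M'(t)=M^{p-\bar p}t^{\bar p}$ for $t\ge M$. Let $E^M$ and $\Psi^M$ be obtained from $E$ and $\Psi$ by writing $F_M(u)$ in place of $u_+^{2^*}/2^*$. Put
\[
I(u)=E^M(u)-\int_\Omega K\int_0^ug .
\]
For small $g$ we have $|I-E^M|\le\eps$. Also $E^M\ge E$, and for large $M$ the truncation is inactive on $\gamma(Q)$. Hence
\begin{gather*}
I\le kc_0+2\eps\ \text{ on }\gamma(\partial Q),\qquad I\ge kc_0+5\eps\ \text{ on }\mathcal S,\\
\tilde I:=I+s_0(\Psi^M-\delta)_+\le kc_0+2\eta\ \text{ on }\gamma(Q).
\end{gather*}
Let $\mathcal R=\{I\ge kc_0+3\eps,\ \tilde I\le kc_0+2\eta\}$. On this set $\Psi^M\le2\delta$. Call $(u,s)\in\mathcal R\times[0,s_0]$ admissible if $s=0$ or $\Psi^M(u)\ge\delta/2$. We claim that $(I+s\Psi^M)'(u)=0$ for some admissible pair.

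Suppose not. The admissible set is closed, $F_M$ is subcritical, and $tF_M'\ge(\bar p+1)F_M$. So the usual Palais--Smale argument shows that $\|(I+s\Psi^M)'(u)\|\ge2c>0$ for all admissible pairs. For fixed $u\in\mathcal R$ these derivatives form a segment or a point, so one unit vector is a descent direction for all of them. A partition of unity gives a bounded, locally Lipschitz vector field $V$ such that:
\begin{itemize}
\item $V=0$ where $I\le kc_0+3\eps$;
\item $I'V\le0$ everywhere, and $I'V\le-c$ on $\mathcal R\cap\{I\ge kc_0+4\eps\}$;
\item $(I+s_0\Psi^M)'V\le0$ where $\Psi^M\ge3\delta/4$.
\end{itemize}
Both $I$ and $\tilde I$ are nonincreasing along the flow of $V$. So the flow fixes $\gamma(\partial Q)$ and carries $\gamma(Q)$ into $\{I\le kc_0+4\eps\}$ in finite time. This contradicts Proposition \ref{link}, and the claim follows.

The function $u$ so found is a nonnegative solution of
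\begin{equation}\label{trunc}
-\Delta u=K_sF_M'(u)+Kg(u).
\end{equation}
The inequality $tF_M'\ge(\bar p+1)F_M$ gives $\|u\|^2\le Ck$ for large $k$, with $C$ independent of $A$. We may assume $A\ge C$.

\medskip\noindent\emph{Step 2. Passing to the limit with $k$ fixed.}
Let $u_n\ge0$ solve \eqref{trunc} with $s_n\to s$, with $g_n\to g$ in $L^1\cap L^\infty$, and with $M_n\to\infty$; we allow $M_n=\infty$. Suppose $u_n\rightharpoonup u$ and $\Psi^{M_n}(u_n)\le2\delta$. We claim that, for some integer $m$,
\begin{equation}\label{limit}
\Psi^{M_n}(u_n)\to\Psi(u),\qquad E^{M_n}(u_n)\to E(u)+mc_0 .
\end{equation}

Since $(F_M'(t)/t)^{N/2}\le CF_M(t)$, the $u_n$ are bounded outside $B_{R_0/4}$, as in \eqref{far}. Next, $\limsup(\max u_n)/M_n\le1$. Otherwise rescale at a maximum point. If the ratio tends to infinity, the limit solves an equation with exponent $\bar p$, which (a) excludes. If it stays bounded, the limit is a bounded finite energy solution of $-\Delta v=cF_1'(v)$ with $\max v>1$, either in $\R^N$ or in a half-space with zero boundary values. Pohozaev's identity gives $\int(NF_1(v)-bvF_1'(v))=0$. But the integrand vanishes where $v\le1$ and is positive where $v>1$.

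It follows that $F_{M_n}'(u_n)=(1+o(1))u_n^p$ uniformly. So $(u_n)$ is a Palais--Smale sequence for the untruncated problem, and (c) applies. Let $z_1,\dots,z_m\in\overline\Omega\cap\overline B_{R_0/4}$ be the concentration points of the bubbles. Test \eqref{stress}, and its analogue for $u_n$, with a smooth field $X$ supported in $B_{R_0}$ and tangent to $\partial\Omega$. The tensor $\T$ of a bubble has integral zero. Subtracting the two identities and letting $n\to\infty$, we get
\[
\sum_jK_s(z_j)^{-N/2}\,X(z_j)\cdot\nabla K_s(z_j)=0 .
\]
As $X$ is arbitrary, each $z_j$ is a critical point of $K_s$ or of $K_s|_{\partial\Omega}$. Hence $z_j=0$. Since $K(0)=1$ and $\omega(0)=0$, \eqref{limit} follows.

\medskip\noindent\emph{Step 3. The multiplier vanishes.}
Letting $M\to\infty$ in Step 1, we obtain for each small $g$ a solution $u\ge0$ of $-\Delta u=K_su^p+Kg(u)$ with
\begin{equation}\label{props}
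\|u\|^2\le Ak,\qquad\Psi(u)\le A/k,\qquad E(u)\in c_0\Z+[2\eps,3\eta],
\end{equation}
and with $s=0$ or $\Psi(u)\ge\delta/2$. If no $\eps_k$ has the required property, there is a sequence $g_n\to0$ along which either $\Psi(u_n)\to0$ or $\Psi(u_n)\ge\delta/2$.

By Step 2, the weak limit $u$ solves $-\Delta u=K_su^p$ and satisfies \eqref{props}. Since $E(u)\notin c_0\Z$, it is nonzero. Hence $u>0$ and $\Psi(u)>0$. By \eqref{limit} we must then have $\Psi(u)\ge\delta/2$. Proposition \ref{quant} now gives
\[
E(u)\in c_0\Z+\big[\,4\eta-o(1/k),\ O(1/k)\,\big].
\]
For large $k$ this contradicts \eqref{props}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Proposition \ref{exist} with $g=0$ gives positive solutions $u_k$ with $\Psi(u_k)\to0$. They are classical by \cite{BK} and Schauder estimates. The argument for \eqref{far} works outside any neighborhood of $0$, so $u_k\to0$ locally uniformly in $\overline\Omega\setminus\{0\}$. If a subsequence were bounded in $H^1_0(\Omega)$, it would be bounded in $L^\infty$ by Proposition \ref{compact}, and hence would tend to $0$ uniformly. This is impossible, because $\|u_k\|^2=\int Ku_k^{2^*}\le C\|u_k\|_\infty^{p-1}\|u_k\|^2$.
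\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Fix a large $k=2^l$. Let $L_k\ge1$ be the bound given by Proposition \ref{compact} for solutions with $\|u\|^2\le Ak$. The constant $\Lambda$ is specified below and depends only on $K$ and $\Omega$. Put
\[
g(t)=\chi(|t|/L_k)\big((t_++a)^q-t_+^p\big).
\]
As $(q,a)\to(p,0)$, we have $g\to0$ in $L^1\cap L^\infty$ and $g'\to0$ uniformly on $(0,\infty)$. So, for $(q,a)$ close to $(p,0)$, Proposition \ref{exist} gives a solution $v$.

For $t\ge0$ we have $t^p+g(t)\ge a^q$. Hopf's lemma then gives $v\ge c\,a^qd$. Therefore
\[
|Kg(v)|\le\|K\|_\infty(a^q+v)\le\Lambda v/d
\]
with $\Lambda=\Lambda(K,\Omega)$. Thus $v$ satisfies \eqref{class}, and $v\le L_k$. Consequently $v+a$ is a classical solution of \eqref{general}, and $\eps_k\le\Psi(v)\le A/k$. Finally, choose $k_1<\dots<k_j$ with $A/k_{i+1}<\eps_{k_i}$. For $(q,a)$ close enough to $(p,0)$, the corresponding $j$ solutions exist and are distinct.
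\end{proof}

\section{The H\'enon weight and related problems}\label{S6}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $\mathcal Z$ be the set of $x_0\in\Omega$ for which $K=|x-x_0|^\alpha$ does not satisfy \eqref{K}. It does not depend on $\alpha$, and it is relatively closed by the implicit function theorem.

Let $z$ be a boundary point nearest to $x_0$. Then $x_0=z-d(x_0)\nn(z)$, so $\partial_\nn K(z)>0$. The Hessian of $\frac12|x-x_0|^2$ on $\partial\Omega$ at $z$ has eigenvalues $1-d(x_0)\varkappa_i\ge0$, where the $\varkappa_i$ are the principal curvatures. If $x_0\in\mathcal Z$, one of these eigenvalues vanishes. Then $x_0$ is a critical value of the map $(z,t)\mapsto z-t\nn(z)$. By Sard's theorem, $\mathcal Z$ has measure zero. Now apply Theorems \ref{T2} and \ref{T3}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
We may take $\Omega=B_1$, for which $\mathcal Z=\{0\}$. The case $x_0=0$ is the theorem of \cite{WY,HCZ} quoted in the introduction. It remains to treat $x_0=-te_1$ with $t\ge1$.

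The field $X=(1+|x|^2)e_1-2x_1x$ is conformal and tangent to $\partial B_1$, and its divergence is linear. Since $\operatorname{tr}\T=-\frac b2\Delta(u^2)$, \eqref{stress} gives the Kazdan--Warner identity $\int u^{2^*}X\cdot\nabla|x-x_0|^\alpha=0$. But in $B_1$
\[
X\cdot(x-x_0)=x_1(1-|x|^2)+t(1+|x|^2-2x_1^2)\ge(1-|x|^2)(x_1+t)>0 .
\]
So there is no solution.
\end{proof}

\begin{remark}[\textbf{exterior domains}]
Let $D\ni0$ be a smooth bounded domain with connected complement, and suppose that $|x|$ has a nondegenerate global maximum point on $\partial D$. For every $\alpha>0$, the Kelvin transform and Theorem \ref{T2} give infinitely many positive solutions of $-\Delta U=|x|^{-\alpha}U^p$ in $\R^N\setminus\overline D$ that vanish on $\partial D$ and are $O(|x|^{2-N})$ at infinity.
\end{remark}

\begin{remark}[\textbf{a supercritical equation without weight}]
Let $\overline\Omega\subset\{x_1>0\}$, and suppose that $\Omega$ has a convex cavity with positive principal curvatures. Then $K=x_1^{1-p}$ satisfies \eqref{K} at the point of the cavity wall where $x_1$ is largest. If $u$ solves \eqref{general} with $q=p$ and $a=0$, then
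\[
v(Y,x_2,\dots,x_N)=|Y|^{-1}u(|Y|,x_2,\dots,x_N),\qquad Y\in\R^3,
\]
solves $-\Delta v=v^p$ in the corresponding domain of revolution in $\R^{N+2}$, where $p$ is supercritical. By Theorem \ref{T2}, this Dirichlet problem has infinitely many positive classical solutions.
\end{remark}

\end{document}
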